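\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A $2\times2$ Lax Pair for the Singular Values of a Product of Two Ginibre Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the hard edge, the smallest singular value of a product of two complex Ginibre matrices has a distribution given by the Fredholm determinant of a Meijer $G$-kernel. Witte and Forrester found a fourth order nonlinear equation for its logarithmic derivative, by reducing twelve coupled equations with the help of computer algebra. We give a short derivation by hand. The functional equation of the gamma function produces a $2\times2$ polynomial matrix whose determinant is known, and the fourth order equation is this determinant evaluated at the zero of one entry. No genericity condition on the parameters is needed. We also determine when the radical in the equation is the positive root, and prove the third order equation which Witte and Forrester inferred from series expansions in a special case.
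\end{abstract}

\maketitle

\section{Introduction}

\subsection{The gap probability}
Take independent matrices $X_1\in\mathbb C^{N_1\times N_0}$ and $X_2\in\mathbb C^{N_2\times N_1}$ with independent standard complex Gaussian entries, and put $\nu_m=N_m-N_0\ge0$. Akemann, Ipsen and Kieburg \cite{AIK} showed in 2013 that the squared singular values of $X_2X_1$ form a determinantal point process. Its scaling limit at the origin is due to Kuijlaars and Zhang.

\begin{theorem}\cite{KZ}
Multiply the squared singular values by $N_0$, and let $N_0\to\infty$ with the $\nu_m$ fixed. Then the correlation kernel tends to
\begin{equation}\label{K}
 K(x,y)=\int_0^1 f(tx)g(ty)\,dt,\qquad
 f(x)=G^{1,0}_{0,3}(x|-\nu_0,-\nu_1,-\nu_2),\quad g(y)=G^{2,0}_{0,3}(y|\nu_1,\nu_2,\nu_0).
\end{equation}
\end{theorem}

The same authors rewrote \eqref{K} in the integrable form used in \cite{Str,WF}. We need only \eqref{K}, which we take as the definition of $K$ for all real parameters with $\nu_1,\nu_2>\nu_0-1$. By symmetry we may suppose $\nu_1\le\nu_2$. The gap probability and the resolvent function are
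\[
 E(s)=\det(1-\mathbb K),\qquad \eta(s)=s\frac{d}{ds}\log E(s),
\]
where $\mathbb K$ is the operator with kernel $K$ on $(0,s)$. The function $\eta$ is called $\eta_0$ in \cite{WF}.

\subsection{The equation of Witte and Forrester}
For a single Ginibre matrix the resolvent function satisfies a $\sigma$-form of Painlev\'e III, by the work of Tracy and Widom \cite{TW}. To state the analogue for two matrices, let $e_1,e_2,e_3$ be the elementary symmetric functions of $\nu_0,\nu_1,\nu_2$, and abbreviate
\begin{equation}\label{abbr}
\begin{gathered}
 h_j=s^{j-1}\eta^{(j)}\quad(1\le j\le4),\qquad T=s\eta',\\
 A=e_1^2-3e_2+3\eta,\qquad B=(2e_1^3-9e_1e_2+27e_3+27s)\eta'-27\eta .
\end{gathered}
\end{equation}
Equations \eqref{F2} and \eqref{ODE} below are those of \cite[Prop.~3.4]{WF}, written with these abbreviations.

\begin{theorem}\label{main}
Let $\nu_0-1<\nu_1\le\nu_2$.

{\rm(i)} There is a real analytic function $F$ on $(0,\infty)$ such that
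\begin{equation}\label{F2}
 F^2=4(A-9T)h_1^2+9h_2^2-12h_1(h_2+h_3)
\end{equation}
and
\begin{equation}\label{ODE}
\begin{aligned}
 &27h_1^2h_4^2+27\big[-Fh_2+3h_2^3+6Th_1^2h_2+2h_1^2(h_2+3h_3)-5h_1h_2(h_2+h_3)+4Th_1^3\big]h_4\\
 &+81h_1h_3^3+\big[18F-54h_2^2-162h_1h_2+27(9+21T-A)h_1^2\big]h_3^2\\
 &-3\big[F\big(15h_2-2(A-9T+18\eta)h_1\big)+9(11+54T-2A)h_1h_2^2-4Bh_1\\
 &\hspace{5em}+36T(A-3-12T)h_1^3-18(3+25T-A)h_1^2h_2-45h_2^3\big]h_3\\
 &+27(1+27T-A)h_2^4-54(1+24T-A)h_1h_2^3\\
 &-9\big[F(1+18T-A+9\eta)+B+3(A-1-4AT-17T+36T^2)h_1^2\big]h_2^2\\
 &+6\big[F(A-18T+18\eta)+2B+18T(1+15T-A)h_1^2\big]h_1h_2\\
 &-4\big[(A-9T)\big(F(A-9T+9\eta)+B\big)+27T^2(A-1-9T)h_1^2\big]h_1^2=0 .
\end{aligned}
\end{equation}

{\rm(ii)} If $2\nu_2\ge\nu_0+\nu_1$, and in particular if $\nu_1,\nu_2\ge\nu_0=0$, then $F\ge0$ for all $s>0$. Thus $F$ is the positive root of \eqref{F2}.
\end{theorem}

When the condition in (ii) fails, $F$ takes negative values (Remark \ref{sharp}).

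The derivation in \cite{WF} starts from Strahov's extension \cite{Str} of the Tracy--Widom theory, which gives twelve coupled equations attached to a $3\times3$ isomonodromic problem. A list of first integrals is found, their constants are fixed from small $s$ expansions under the assumption $\nu_2-\nu_1\notin\mathbb Z$, and the remaining unknowns are eliminated by computer algebra. Mangazeev and Forrester \cite{MF} carried Strahov's system over to finite matrices, and for two factors they reduced it, again by first integrals, to a coupled system in two unknowns.

We start instead from the $2\times2$ Riemann--Hilbert problem which Claeys, Girotti and Stivigny \cite{CGS}, following ideas of Bertola and Cafasso \cite{BC}, introduced to study large gaps. Its jumps are ratios of gamma functions, so its solutions at $z$ and $z+1$ can be compared by Liouville's theorem. This is the device by which Borodin \cite{Bor} obtained Lax pairs for discrete gap probabilities. Here it gives a polynomial matrix whose determinant is $(z-\nu_0)(z-\nu_1)(z-\nu_2)/s$ by construction. That one identity takes the place of the first integrals and of the evaluation of their constants.

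\subsection{Plan of the paper}
Part (i) of Theorem \ref{main} is proved in Section \ref{S2}, with no use of the results of \cite{Str,WF,MF}. The equation first appears in the one-line form of Proposition \ref{short}, and the Appendix records the term-by-term comparison with \eqref{ODE}. The third order equation proposed in \cite{WF} follows at once (Corollary \ref{third}). Part (ii) is proved in Section \ref{S3}. That section has no counterpart in \cite{WF}, where the sign of $F$ is chosen by reference to the boundary conditions at $s=0$.

\section{$2\times2$ Theory at the Hard Edge}\label{S2}

Adding a constant $a$ to every $\nu_j$ multiplies $K(x,y)$ by $(y/x)^a$, and so leaves $E$ unchanged. It also preserves $e_1^2-3e_2$ and $2e_1^3-9e_1e_2+27e_3$. From now on we therefore assume that $e_1=0$, and write
\[
 D=s\frac{\partial}{\partial s},\qquad P(z)=(z-\nu_0)(z-\nu_1)(z-\nu_2)=z^3+e_2z-e_3 .
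\]

\subsection{Fredholm Theory}\label{Fred}
Apart from the entire matrix $\Psi$, the content of this subsection is essentially \cite[Thm.~1.1]{CGS}. We include a direct proof. Put
\[
 \Omega(z)=\Gamma(1+\nu_1-z)\Gamma(1+\nu_2-z),\qquad \Phi(z)=s^{-z}\,\frac{\Gamma(z-\nu_0)}{\Omega(z)} .
\]
Choose $\nu_0<\kappa_-<\kappa_+<1+\nu_1$. The half-strips
\[
 S_-=\{\operatorname{Re}z<\kappa_-,\ |\operatorname{Im}z|<1\},\qquad S_+=\{\operatorname{Re}z>\kappa_+,\ |\operatorname{Im}z|<1\}
\]
contain the poles of $\Phi$ and of $1/\Phi$ respectively. Let $\Sigma_\pm$ be their boundaries, oriented so as to cross the real axis upwards. By $z\to\infty$ we always mean that $z$ keeps a fixed positive distance from $\{\nu_0,\nu_1,\nu_2\}+\mathbb Z$. This allows arbitrarily large circles, which is enough for Liouville's theorem. By Stirling's formula, $\Phi^{\mp1}$ decays faster than any exponential as $z\to\infty$ in or near $S_\pm$.

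Let $d\mu=\Phi(z)^{\mp1}dz/2\pi i$ on $\Sigma_\pm$. The Mellin--Barnes integrals defining $f$ and $g$ are
\[
 f(sx)=\int_{\Sigma_-}x^{-z}\,d\mu(z),\qquad sg(sy)=\int_{\Sigma_+}y^{\zeta-1}\,d\mu(\zeta),
\]
and hence
\[
 sK(sx,sy)=\int_{\Sigma_-}\int_{\Sigma_+}\frac{x^{-z}y^{\zeta-1}}{\zeta-z}\,d\mu(\zeta)\,d\mu(z).
\]
For $0<x,y<1$ this is $O(x^{-\kappa_-}y^{\kappa_+-1})$, so the Fredholm series of $\mathbb K$ converges.

Let $\mathbb H$ be the integral operator on the bounded continuous functions on $\Sigma_-\cup\Sigma_+$ whose kernel with respect to $\mu$ is
\[
 H(z,\zeta)=H(\zeta,z)=\frac1{\zeta-z}\qquad(z\in\Sigma_-,\ \zeta\in\Sigma_+),
\]
and is zero when both points are on the same contour. The kernel is bounded and the measure is finite, so classical Fredholm theory applies. Since $\int_0^1x^{\zeta-z-1}dx=1/(\zeta-z)$, we have $\Tr\mathbb H^{2n}=2\Tr\mathbb K^n$, while the odd powers of $\mathbb H$ have trace zero. Thus $\det(1-t\mathbb H)=\det(1-t^2\mathbb K)$ for small $t$, and hence for all $t$. In particular $E=\det(1-\mathbb H)$, which is an entire function of $\log s$.

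We work where $E(s)\ne0$, as the definition of $\eta$ requires. (Lemma \ref{signs} shows that no $s>0$ is excluded.) Then the equations
\begin{equation}\label{uv}
 u(z)=\binom10+\int_{\Sigma_+}\frac{v(\zeta)}{\zeta-z}\,d\mu(\zeta),\qquad
 v(\zeta)=\binom01+\int_{\Sigma_-}\frac{u(z)}{\zeta-z}\,d\mu(z)
\end{equation}
for column vectors $u$ on $\Sigma_-$ and $v$ on $\Sigma_+$ have a unique bounded solution. They define $u$ outside $\overline{S_+}$ and $v$ outside $\overline{S_-}$. By the jump formula for Cauchy integrals, both continue meromorphically to $\mathbb C$, and with $\hat u=u-v/\Phi$,
\begin{equation}\label{jump}
 \text{the first right-hand side of \eqref{uv} is $\hat u$ in $S_+$,\quad the second is $v-\Phi u=-\Phi\hat u$ in $S_-$.}
\end{equation}
By uniqueness, $u$ and $v$ are real on the real axis and do not depend on $\kappa_\pm$.

\begin{proposition}\label{PropY}
The matrix $Y=(u\ \,v)$ has determinant $1$, and
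\begin{equation}\label{Psi}
 \Psi(z):=Y(z)\begin{pmatrix}s^{-z}\Gamma(z-\nu_0)&0\\-\Omega(z)&1/\Gamma(z-\nu_0)\end{pmatrix}
 =\Big(s^{-z}\Gamma(z-\nu_0)\hat u(z)\quad \frac{v(z)}{\Gamma(z-\nu_0)}\Big)
\end{equation}
is entire. As $z\to\infty$ there is an asymptotic expansion, which may be differentiated in $s$,
\begin{equation}\label{Yexp}
 Y(z)\sim I+\frac{Y_1}{z}+\frac{Y_2}{z^2}+\cdots,\qquad Y_1=\begin{pmatrix}\eta&q\\-sp&-\eta\end{pmatrix},
\end{equation}
where $q=\int_{\Sigma_-}u_1\,d\mu$ and $sp=\int_{\Sigma_+}v_2\,d\mu$.
\end{proposition}

\begin{proof}
Poles of $\Psi$ can lie only in $S_\pm$. In $S_+$ the functions $\hat u$, $v$ and $\Gamma(z-\nu_0)^{\pm1}$ are analytic. In $S_-$ the functions $\Phi\hat u$, $u$ and $\Omega^{\pm1}$ are analytic, and the columns of $\Psi$ can be written as $\Omega\Phi\hat u$ and $s^{-z}u/\Omega-\Phi\hat u/\Gamma(z-\nu_0)$. So $\Psi$ is entire.

The densities in \eqref{uv} are analytic and rapidly decreasing near the contours. The Cauchy integrals therefore have expansions in $1/z$, valid up to the contours from both sides. The extra terms $v/\Phi$ in $S_+$ and $\Phi u$ in $S_-$ given by \eqref{jump} are smaller than any power. These estimates are locally uniform for complex $\log s$, so they may be differentiated. The entire function $\det Y=s^z\det\Psi$ tends to $1$, and so equals $1$.

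It remains to identify the diagonal of $Y_1$. We have $D\mu=\theta\mu$, where $\theta(z)=\pm z$ on $\Sigma_\pm$. Hence
\[
 \eta=-\Tr\big[(1-\mathbb H)^{-1}\mathbb H\theta\big]=-\tfrac12\Tr\big[(1-\mathbb H)^{-1}(\mathbb H\theta+\theta\mathbb H)\big].
\]
The kernel of $\mathbb H\theta+\theta\mathbb H$ is $\chi_-(z)\chi_+(\zeta)+\chi_+(z)\chi_-(\zeta)$, where $\chi_\pm$ is the indicator function of $\Sigma_\pm$. Its two terms contribute equally, because $H$ is symmetric. By \eqref{uv}, $(1-\mathbb H)^{-1}\chi_-$ equals $v_1$ on $\Sigma_+$, and $(1-\mathbb H)^{-1}\chi_+$ equals $u_2$ on $\Sigma_-$. Therefore
\begin{equation}\label{etaint}
 \eta=-\int_{\Sigma_+}v_1\,d\mu=-\int_{\Sigma_-}u_2\,d\mu ,
\end{equation}
as \eqref{Yexp} asserts.
\end{proof}

\subsection{The Lax Pair}
From $\Gamma(z+1)=z\Gamma(z)$ we have $\Omega(z)=(z-\nu_1)(z-\nu_2)\Omega(z+1)$. Substituting in \eqref{Psi} gives two expressions for one matrix,
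\begin{equation}\label{L}
 L(z):=\Psi(z+1)\begin{pmatrix}(z-\nu_1)(z-\nu_2)&0\\0&z-\nu_0\end{pmatrix}\Psi(z)^{-1}
 =Y(z+1)\begin{pmatrix}P(z)/s&0\\0&1\end{pmatrix}Y(z)^{-1}.
\end{equation}
We set $c=e_2-\eta+T=T-A/3$.

\begin{proposition}\label{Lax}
We have $h_1=-pq$ and
\[
 L=\begin{pmatrix}\alpha/s&-\beta/s\\-\gamma&\delta\end{pmatrix},
\]
where $\alpha=z^3+cz+\alpha_0$, $\beta=qz^2+\beta_1z+\beta_0$, $\gamma=pz^2+\gamma_1z+\gamma_0$ and $\delta=-h_1z+\delta_0$ are polynomials in $z$. They satisfy
\begin{gather}
 \alpha\delta-\beta\gamma=P,\label{det}\\
 D\beta=-z\beta+q(\alpha-s\delta),\qquad D\gamma=z\gamma-p(\alpha-s\delta),\qquad D\delta=q\gamma-p\beta .\label{flow}
\end{gather}
\end{proposition}

\begin{proof}
Since $\det\Psi=s^{-z}$, the matrix $(D\Psi)\Psi^{-1}=(DY)Y^{-1}-zY\diag(1,0)Y^{-1}$ is entire. By \eqref{Yexp} and Liouville's theorem it equals
\[
 U(z)=\begin{pmatrix}-z&q\\sp&0\end{pmatrix}.
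\]
In particular $Dv_2=spv_1$, and the coefficient of $1/z$ in this relation gives $\eta'=-pq$.

The first expression in \eqref{L} shows that $L$ is entire. The second then shows that it is a polynomial with determinant $P/s$, and gives the stated leading terms of $\beta,\gamma,\delta$. As $Y(z)^{-1}Y(z+1)=I-Y_1/z^2+O(z^{-3})$, we also have
\[
 \alpha+s\delta=s\Tr L=P(z)-\eta z+O(1),
\]
which gives the form of $\alpha$. Finally, differentiating the first expression in \eqref{L} yields
\begin{equation}\label{compat}
 DL=U(z+1)L-LU(z),
\end{equation}
whose $(1,2)$, $(2,1)$ and $(2,2)$ entries are \eqref{flow}.
\end{proof}

\begin{remark}
The equation $D\Psi=U\Psi$ is the Zakharov--Shabat system, which is familiar for kernels of the type \eqref{K}; see \cite{Kra}. The particular functions $f$ and $g$ enter only through \eqref{L}.
\end{remark}

\subsection{The Fourth Order Equation}
Note that $Dh_1=h_2$, $D^2h_1=h_2+h_3$ and $D^3h_1=h_2+3h_3+h_4$. Define
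\[
 \phi=p\,Dq-q\,Dp,\qquad F=3\phi,\qquad k=D^2h_1+2Th_1,\qquad W=\tfrac13(k+4ch_1).
\]

\begin{proposition}\label{short}
The function $F$ satisfies \eqref{F2}. Wherever $\eta'\neq0$, the function $\lambda=(3-F)/(3\eta')$ satisfies
\begin{equation}\label{sigma}
 (s\eta'\lambda')^2=(\eta'\lambda^2+\lambda+W)^2-4\eta'P(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of $z^2$ and $z$ in the first two equations of \eqref{flow} give
\[
 \beta_1=-Dq,\qquad \gamma_1=Dp,\qquad \beta_0=D^2q+(c+T)q,\qquad \gamma_0=D^2p+(c+T)p .
\]
As $pq=-h_1$, it follows that $p\beta_0+q\gamma_0=-k-2ch_1-2\,Dp\,Dq$. The coefficients of $z^3$ and $z^2$ in \eqref{det} give $\delta_0=1-\phi$ and $p\beta_0+q\gamma_0=Dp\,Dq-ch_1$. Comparing the two expressions, we find $p\beta_0+q\gamma_0=-W$ and $Dp\,Dq=ch_1-W$. Thus
\begin{equation}\label{entries}
 \delta=1-\phi-h_1z,\qquad p\beta+q\gamma=-(2h_1z^2+\phi z+W).
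\end{equation}
The identity $\phi^2=(D(pq))^2-4pq\,Dp\,Dq$ now reads
\begin{equation}\label{phi2}
 \phi^2=h_2^2-4h_1(W-ch_1)=h_2^2-\tfrac43h_1(k+ch_1),
\end{equation}
which is \eqref{F2}.

By \eqref{det} and the last equation of \eqref{flow},
\[
 (p\beta+q\gamma)^2-(D\delta)^2=4pq\beta\gamma=4h_1(P-\alpha\delta).
\]
Evaluate this at $z=\lambda$, the zero of $\delta$. There $p\beta+q\gamma=-(h_1\lambda^2+\lambda+W)$ and $D\delta=-(h_2\lambda+D\phi)=h_1D\lambda$. The result is \eqref{sigma}.
\end{proof}

Equation \eqref{sigma} is already the fourth order equation. All that remains is to multiply it out.

\begin{proof}[Proof of Theorem \ref{main}(i)]
By continuity we may assume $h_1\ne0$, since $h_1$ is analytic and \eqref{ODE} is trivial if $h_1\equiv0$. Write \eqref{sigma} as
\[
 (h_2\lambda+D\phi)^2-(2h_1\lambda^2+\phi\lambda+W)^2+4h_1(\lambda^3+e_2\lambda-e_3)=0 .
\]
The terms in $\lambda^4$ and $\lambda^3$ cancel, because $h_1\lambda+\phi=1$. By \eqref{phi2}, those in $\lambda^2$ add up to $-4c(1-\phi)^2$. Since $e_2-c=\eta-T$, we are left with
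\begin{equation}\label{mid}
 (D\phi)^2-W^2-4e_3h_1+2\lambda(h_2D\phi-\phi W)+4(1-\phi)(\eta-T+c\phi)=0 .
\end{equation}
Put $l=D^3h_1+2Th_1+8Th_2$. Then $Dh_2=k-2Th_1$, $Dk=l-4Th_2$ and $D(ch_1)=(c+T)h_2$. So \eqref{phi2} and its derivative give
\[
 F\,DF=3(h_2k-2h_1l-4ch_1h_2),\qquad \phi\,(h_2D\phi-\phi W)=\tfrac29h_1(R-cF^2),
\]
where
\[
 R=2k^2-2ch_1k-4c^2h_1^2-3h_2l-3ch_2^2 .
\]
Multiply \eqref{mid} by $\frac{27}4F^2$. The term containing $\lambda$ becomes $3F(3-F)(R-cF^2)$. Using $B=27(e_3h_1+T-\eta)$, we obtain
\begin{equation}\label{cubic}
 27Q+9RF-BF^2-9(\eta-T)F^3=0,
\end{equation}
where
\begin{align*}
 Q&=\tfrac1{36}(F\,DF)^2-F^2\big(\tfrac14W^2+\tfrac19R\big)\\
  &=\tfrac14(h_2k-2h_1l-4ch_1h_2)^2+(3h_2^2-4h_1k-4ch_1^2)\big(h_2l+ch_2^2-\tfrac34k^2\big)\\
  &=h_1^2l^2-5h_1h_2kl+3h_2^3l-2h_2^2k^2+3h_1k^3+3c\,(h_1k-h_2^2)^2 .
\end{align*}
On inserting \eqref{F2} and the definitions of $k$, $l$ and $c$, equation \eqref{cubic} becomes \eqref{ODE}. The terms are listed in the Appendix.
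\end{proof}

\subsection{Coincident Parameters and Painlev\'e III}
For $(\nu_0,\nu_1,\nu_2)=(0,-\frac12,0)$, Witte and Forrester \cite[\S3.4]{WF} observed from series expansions that $6-2F=\eta'$, which turns \eqref{F2} into a third order equation for $\eta$. That equation is recorded as unproved in \cite{MF}. Their relation is the case $\nu=-\frac12$ of the following.

\begin{corollary}\label{third}
Suppose that $\nu_1$ or $\nu_2$ equals $\nu_0$, and put $\nu=\nu_1+\nu_2-2\nu_0$. Then
\[
 F=3+\nu\eta'\qquad\text{and}\qquad (s\eta'')^2=(1+\nu\eta')^2+4\eta'^2(\eta-s\eta').
\]
\end{corollary}

\begin{proof}
With $e_1=0$ we have $\nu_0=-\nu/3$ and $e_2=-3\nu_0^2$. The first expression in \eqref{L} shows that $L(\nu_0)=0$. By \eqref{entries}, $\phi=1-\nu_0h_1$ and $W=-\nu_0-\nu_0^2h_1$. The former is the first claim, and substituting both in \eqref{phi2} gives the second.
\end{proof}

\begin{remark}
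The second equation is a $\sigma$-form of a degenerate Painlev\'e III equation, and the matrix model suggests why it occurs. If $X_1$ is square, then $X_1X_1^\dagger$ has density proportional to $e^{-\Tr X_1X_1^\dagger}$. The gap probability at finite size is then the average of $\exp(-s\Tr(X_2^\dagger X_2)^{-1})$. The Painlev\'e III description of this average and of its hard edge limit is known from \cite{CI,XDZ,CC}.
\end{remark}

\section{The Sign of the Radical}\label{S3}

We keep the normalisation $e_1=0$, in which $2\nu_2-\nu_0-\nu_1=3\nu_2$.

\subsection{Counting Zeros}
The signs we need come from an approximation which amounts to returning to matrices of finite size. The argument is the usual count of zeros for multiple orthogonality; see \cite{VY} for the weights which occur here. It uses Laguerre's rule of signs \cite[Part V, Problem 80]{PS}: a Laplace transform $\int_0^\infty e^{-x\tau}\varphi(\tau)\,d\tau$ which is not identically zero has, inside its interval of convergence, no more zeros than $\varphi$ has changes of sign.

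\begin{lemma}\label{signs}
For every $s>0$ we have $E(s)>0$. Moreover $p$, $q$, $v_1(1+\nu_2)$ and $v_2(1+\nu_2)$ are non-negative, and
\begin{equation}\label{usigns}
 (\nu_2-\nu_0)\,\hat u_1(\nu_2)\ge0\ge(\nu_2-\nu_0)\,\hat u_2(\nu_2).
\end{equation}
\end{lemma}

\begin{proof}
Replace the factor $\Gamma(z-\nu_0)$ in $\Phi$ by $\Gamma_N(z-\nu_0)$, where
\[
 \Gamma_N(z)=\frac{(N-1)!\,N^z}{(z)_N},\qquad (z)_N=z(z+1)\cdots(z+N-1).
\]
By Gauss's formula $\Gamma_N\to\Gamma$. The recurrence $\Gamma_N(z)=(1/z+1/N)\Gamma_N(z+1)$ shows that $\Gamma_N(z-\nu_0)^{\mp1}=O(2^{|z|})$ on $\Sigma_\pm$, uniformly in $N$. So the modified measures tend to $\mu$ in total variation. Hence their determinants $E_N$ tend to $E$, and the solutions of \eqref{uv} converge wherever $E\ne0$. Formulas \eqref{jump} and \eqref{etaint} remain valid, and $E_N(0+)=E(0+)=1$.

It suffices to prove the inequalities for each $N$, and to show that $E_N$ is positive and decreasing. Indeed $E$ is then non-negative and non-increasing, and being analytic it has no zero.

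Fix $N$, and let $u,v$ be a scalar solution of \eqref{uv} with constant terms $a,b$. By residues, $v(z)=\rho(z)/(z-\nu_0)_N$ for a polynomial $\rho(z)=bz^N+\cdots$. Write $\rho(z)=\sum_j\rho_j\,(1+\nu_2-z)_j$ and set $\tilde\rho(t)=\sum_j\rho_jt^j$. Euler's integral shows that, for $\operatorname{Re}z<1+\nu_1$ and a constant $C>0$,
\[
 \frac{v(z)}{\Phi(z)}=\int_0^\infty w(x)x^{-z-1}dx,\qquad
 w(x)=Cx^{1+\nu_1}\int_0^\infty e^{-t-sx/(Nt)}\,t^{\nu_2-\nu_1-1}\tilde\rho(t)\,dt .
\]
Mellin inversion, with the vertical line bent into $\Sigma_+$, gives $w(x)=\int_{\Sigma_+}x^\zeta v\,d\mu$. Thus $u(z)=a+\int_0^1w(x)x^{-z-1}dx$ for $\operatorname{Re}z<\kappa_+$. Since $w$ decays faster than any power, continuation gives
\[
 \hat u(z)=a-\int_1^\infty w(x)x^{-z-1}dx\qquad(z\in\mathbb C).
\]
By \eqref{jump}, $\hat u$ vanishes at the poles $\nu_0,\nu_0-1,\dots,\nu_0-N+1$ of $\Phi$. Therefore
\begin{equation}\label{orth}
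 \int_1^\infty\Pi(x)w(x)x^{-\nu_0-1}dx=a\,\Pi(1)\qquad\text{for all polynomials $\Pi$ of degree less than $N$.}
\end{equation}

Suppose that $\rho$ is real, non-zero and of degree $d$. By Laguerre's rule, $w$ has at most $d$ positive zeros. If $w$ changes sign $d$ times, then so does $\tilde\rho$ on $(0,\infty)$. Near infinity, both have the sign of the leading coefficient of $\rho$ multiplied by $(-1)^d$. In that case, therefore,
\begin{equation}\label{same}
 \text{$w$ near $0$,\quad $\tilde\rho(0)=\rho(1+\nu_2)$,\quad and the leading coefficient of $\rho$\quad have the same sign.}
\end{equation}
We apply this to three choices of $(a,b)$.

For $(0,0)$ we have $\deg\rho<N$. By \eqref{orth}, the real and imaginary parts of $w$ either change sign at least $N$ times or vanish. So $w=0$ and $u=v=0$. By the Fredholm alternative $E_N$ has no zero, and hence is positive.

For $(0,1)$, which is the second row of $Y$, the polynomial $\rho$ is monic of degree $N$. By \eqref{orth}, $w$ changes sign at $N$ points $x_1,\dots,x_N>1$. By \eqref{same}, $w$ has the sign of $\prod_{i=1}^N(x_i-x)$, and $v_2(1+\nu_2)$ and $sp=w(1)$ are positive.

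For $(1,0)$, the first row, we have $w\ne0$ and $\deg\rho<N$. Taking $\Pi$ divisible by $x-1$ shows that $w$ changes sign at $N-1$ points $x_2,\dots,x_N>1$, so $\deg\rho=N-1$. Taking $\Pi=\prod_{i=2}^N(x_i-x)$ shows that $w$ has the sign of this product. By \eqref{same}, $v_1(1+\nu_2)$ and the leading coefficient $q$ of $\rho$ are positive. Also $D\log E_N=-w(1)<0$ by \eqref{etaint}. For this row put $x_1=1$.

Finally, in either row let $\Pi$ interpolate $x^{\nu_0-\nu_2}$ at $x_1,\dots,x_N$. Then $a\Pi(1)=a$, and so
\[
 \hat u(\nu_2)=-\int_1^\infty\big(x^{\nu_0-\nu_2}-\Pi(x)\big)w(x)x^{-\nu_0-1}dx .
\]
By the remainder formula for interpolation, the bracket has the sign of $(\nu_2-\nu_0)_N\prod_{i=1}^N(x_i-x)$. Since $\nu_2-\nu_0>-1$, the first factor has the sign of $\nu_2-\nu_0$. This proves \eqref{usigns}.
\end{proof}

\subsection{A Lower Bound for $F$}
For $s\le1$, the total variation of $\mu$ is $O(s^{-\kappa_-})$ on $\Sigma_-$ and $O(s^{\kappa_+})$ on $\Sigma_+$. Iterating \eqref{uv} therefore shows that, as $s\to0$,
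\begin{equation}\label{small}
 u_1-1,\ v_2-1=O(s^{\kappa_+-\kappa_-}),\qquad v_1=O(s^{-\kappa_-}),\qquad u_2=O(s^{\kappa_+}).
\end{equation}
These bounds hold uniformly for $u$ on $\Sigma_-$ and $v$ on $\Sigma_+$. They hold also for the right-hand sides of \eqref{uv} at any fixed point off the contours. The next result contains part (ii) of Theorem \ref{main}.

\begin{proposition}
For all $s>0$ we have $F\ge(2\nu_2-\nu_0-\nu_1)\,|\eta'|$.
\end{proposition}

\begin{proof}
By Lemma \ref{signs}, $\eta'=-pq\le0$. So \eqref{entries} gives $\delta(\nu_2)=1-\frac13F+\nu_2|\eta'|$, and we must show that $\delta(\nu_2)\le1$. If $\nu_2=\nu_0$, then $L(\nu_2)=0$ and this is clear. Otherwise \eqref{Psi} and the first expression in \eqref{L} give the rank one matrix
\[
 L(\nu_2)=v(1+\nu_2)\,\big(-\hat u_2(\nu_2),\ \hat u_1(\nu_2)\big).
\]
If $\nu_2<\nu_0$, Lemma \ref{signs} gives $\delta(\nu_2)=L_{22}(\nu_2)\le0$.

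If $\nu_2>\nu_0$, the lemma gives $L_{11}(\nu_2)\ge0$. The trace of \eqref{compat} is $D\Tr L=-L_{11}$. Hence $\Tr L(\nu_2)$ is a non-increasing function of $s$, and it is at least $\delta(\nu_2)$. Choose $\kappa_+<\nu_2$, so that $\nu_2\in S_+$. Then \eqref{jump} and \eqref{small} show that $\Tr L(\nu_2)\to1$ as $s\to0$. Thus $\delta(\nu_2)\le1$.
\end{proof}

\begin{remark}\label{sharp}
Taking $\kappa_-$ close to $\nu_0$ and $\kappa_+$ close to $1+\nu_1$ in \eqref{small} gives $q\sim f(s)$ and $p\sim g(s)$ as $s\to0$. This supplies the boundary condition $\eta'\sim-fg$ for \eqref{ODE}. It also gives $q/p=s^{-\nu_0-\nu_1+o(1)}=s^{\nu_2+o(1)}$. If $2\nu_2<\nu_0+\nu_1$, this ratio tends to $+\infty$ as $s\to0$, and so $F=3p^2D(q/p)$ takes negative values. The range of parameters in Theorem \ref{main}(ii) is therefore exactly that in which $F\ge0$ throughout.
\end{remark}

\section*{Appendix}

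We compare \eqref{cubic} with \eqref{ODE}. The left-hand side of \eqref{ODE} consists of a multiple of $B$, a multiple of $F$, and terms containing neither. In \eqref{cubic} we substitute \eqref{F2} together with
\[
 k=h_2+h_3+2Th_1,\qquad l=h_2+3h_3+h_4+2Th_1+8Th_2,\qquad 3c=3T-A .
\]
The coefficient of $B$ is
\[
 -F^2=12h_1h_3-9h_2^2+12h_1h_2-4(A-9T)h_1^2 .
\]
The coefficient of $F$ is
\begin{multline*}
 9R-9(\eta-T)F^2=-27h_2h_4+18h_3^2-45h_2h_3+6(A-9T+18\eta)h_1h_3-9(1+18T-A+9\eta)h_2^2\\
 +6(A-18T+18\eta)h_1h_2-4(A-9T)(A-9T+9\eta)h_1^2 .
\end{multline*}
The remaining part is $27Q$, where
\[
 Q=Q_0+TQ_1+T^2Q_2+36T^3h_1^4-A\,(h_1h_3+h_1h_2-h_2^2+2Th_1^2)^2
\]
and
\begin{align*}
 Q_0={}&h_1^2h_4^2+\big[3h_2^3+2h_1^2(h_2+3h_3)-5h_1h_2(h_2+h_3)\big]h_4+3h_1h_3^3\\
 &+(9h_1^2-6h_1h_2-2h_2^2)h_3^2+(6h_1^2-11h_1h_2+5h_2^2)h_2h_3+(h_1-h_2)^2h_2^2,\\
 Q_1={}&(4h_1+6h_2)h_1^2h_4+21h_1^2h_3^2+(12h_1^2+50h_1h_2-54h_2^2)h_1h_3\\
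 &+27h_2^4-48h_1h_2^3+17h_1^2h_2^2+4h_1^3h_2,\\
 Q_2={}&48h_1^3h_3-36h_1^2h_2^2+60h_1^3h_2+4h_1^4 .
\end{align*}
Each of the three parts agrees term by term with the corresponding part of \eqref{ODE}.

\end{document}
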